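# A pigeonhole proof of the Do Duc–Schmidt theorem on unique differences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Do Duc and Schmidt proved that, for a prime $p\ge5$, every nonempty set $A=-A\subseteq\mathbb F_p$ with at most $2\log_3p$ nonzero elements has a unique difference. We give a short, self-contained proof by one application of the pigeonhole principle, with no linear algebra and no case analysis. The same argument gives sharper bounds, which are attained.

## 1. Introduction

A nonempty set $A\subseteq\mathbb F_p$ has a *unique difference* if some element of $\mathbb F_p$ equals $a-b$ for exactly one ordered pair $(a,b)\in A\times A$. The set is *symmetric* if $A=-A$.

**Theorem 1** (Do Duc and Schmidt [5]). *Let $p\ge5$ be a prime and let $A$ be a nonempty symmetric subset of $\mathbb F_p$ with $|A\setminus\{0\}|\le2\log_3p$. Then $A$ has a unique difference.*

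### Previous work

For arbitrary sets, Straus [9] showed that $|A|\le1+\log_4(p-1)$ guarantees a unique difference. Browkin, Diviš and Schinzel [3] showed that $p>2^{|A|-1}$ suffices. Straus also constructed symmetric sets of size $(2+o(1))\log_3p$ with no unique difference, so Theorem 1 is asymptotically sharp.

To my knowledge, Theorem 1 is the best known bound for symmetric sets, and the proof in [5] is its only known proof. That proof has four parts:

1. It attaches a linear system to $A$ and sorts the equations into types.
2. It uses the Smith normal form to show that $p$ divides a nonzero minor.
3. It decomposes a directed graph, formed from the equations of one type, into paths.
4. It bounds the minor by evaluating tridiagonal Gram determinants and applying a block form of Hadamard's inequality.

Lev [8] and Leung and Schmidt [7] treat arbitrary subsets of finite abelian groups. Bedert [1], Cao and Yuan [4], and Hou and Yang [6] study the different problem of sums that are unique up to the order of the summands. The main bounds of these papers do not imply Theorem 1.

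### What is new

The main contribution is the proof of Theorem 1 in Section 2. It replaces all four parts above by one observation: a relation $2a=b+c$ in $\mathbb F_p$, written in least absolute residues, has only three possible carries.

The method also gives the following strengthening, which appears to be new.

**Theorem 2.** *Let $p$ be an odd prime and let $A\subseteq\mathbb F_p$ be a nonempty symmetric set with no unique difference. Write $|A\setminus\{0\}|=2m$. Then*

$$p\le2\cdot3^{m-1}+1.$$

*If $0\notin A$, then*

$$p\le\frac{3^m+1}{2}.$$

*Each bound is attained whenever its right-hand side is an odd prime.*

Theorem 2 is proved in Section 3 and is not needed for Theorem 1. Neither proof relies on any cited result.

### Sources of the ideas

Transferring the problem to the integers and taking an extreme element goes back to Straus [9]; see also Bilu, Lev and Ruzsa [2]. The relations (1) below, and the final appeal to an element of largest absolute value, are as in [5].

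The classical transfer uses Dirichlet's box principle. It records which quarter of the circle contains each element of a dilate of $A$, and so leads to base $4$. We record instead the carry in each relation, which leads to base $3$. Pigeonholing the values of linear forms and then subtracting is the device familiar from Siegel's lemma.

## 2. Proof of Theorem 1

For $x\in\mathbb F_p$, let $[x]$ be the integer in $(-p/2,p/2)$ that represents $x$. Note that $[-x]=-[x]$.

Suppose that $A$ has no unique difference. Then $A\ne\{0\}$, so we can write $A\setminus\{0\}=\{\pm a_1,\dots,\pm a_m\}$ with $2m=|A\setminus\{0\}|\ge2$. Each difference $a_i-(-a_i)$ has a second representation. Since $A=-A$, this gives

$$2a_i=b_i+c_i,\qquad b_i,c_i\in A,\qquad b_i\ne a_i. \tag{1}$$

For $t\in\mathbb F_p$, define the *carry vector* $k(t)=(k_1(t),\dots,k_m(t))$ by

$$k_i(t)=2[ta_i]-[tb_i]-[tc_i].$$

The integer $k_i(t)$ is divisible by $p$, by (1), and $|k_i(t)|<2p$. Hence

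$$k(t)\in\{-p,0,p\}^m.$$

By hypothesis $3^m\le p$, and equality is impossible because $p\ge5$ is prime. So, by the pigeonhole principle, $k(s)=k(t)$ for some $s\ne t$.

Define $f\colon A\to\mathbb Z$ by $f(x)=[sx]-[tx]$. This function is odd. It is injective, because $f(x)$ reduces to $(s-t)x$ modulo $p$. The equality $k(s)=k(t)$ says that

$$2f(a_i)=f(b_i)+f(c_i)\qquad(i=1,\dots,m). \tag{2}$$

Choose $i$ with $|f(a_i)|$ as large as possible. Since $f$ is odd, $|f(x)|\le|f(a_i)|$ for every $x\in A$. Thus (2) forces $f(b_i)=f(c_i)=f(a_i)$. Since $f$ is injective, $b_i=a_i$, contradicting (1). ∎

## 3. Proof of Theorem 2

Choose $a_i,b_i,c_i$ as in (1) and define $k(t)\in\{-p,0,p\}^m$ as before. The size of $A$ and the assumption $p\ne3$ were used in Section 2 only to find two equal carry vectors. The last two paragraphs of that section therefore prove the following for every odd prime $p$.

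**(A)** No odd injective function $f\colon A\to\mathbb R$ satisfies (2).

**(B)** The $p$ vectors $k(t)$, $t\in\mathbb F_p$, are distinct.

### Case 1: $b_j=0$ or $c_j=0$ for some $j$

Since $a_j\ne0$, there are $2\lfloor p/4\rfloor+1\ge(p-1)/2$ values of $t$ with $|[ta_j]|<p/4$. For each of them $|k_j(t)|<p/2+p/2$, so $k_j(t)=0$. Only $3^{m-1}$ vectors in $\{-p,0,p\}^m$ have $j$th coordinate zero. By (B), $(p-1)/2\le3^{m-1}$, that is,

$$p\le2\cdot3^{m-1}+1.$$

### Case 2: all $b_i$ and $c_i$ are nonzero

We construct $p-1$ further carry vectors. Let $\varepsilon(x)\in\{-1,0,1\}$ be the sign of $[x]$, and put

$$[x]'=[x]-\frac p2\,\varepsilon(x).$$

Then $[-x]'=-[x]'$ and $|[x]'|<p/2$. Also, $2[x]'$ is an integer representing $2x$. For $t\ne0$, define $k'(t)$ by

$$k_i'(t)=2[ta_i]'-[tb_i]'-[tc_i]'.$$

Then $|k_i'(t)|<2p$, and

$$k_i'(t)=k_i(t)-\frac p2\bigl(2\varepsilon(ta_i)-\varepsilon(tb_i)-\varepsilon(tc_i)\bigr). \tag{3}$$

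All three signs in (3) are $\pm1$, so the expression in parentheses is even. Hence $k'(t)\in\{-p,0,p\}^m$.

We claim that the $2p-1$ vectors $k(t)$ for $t\in\mathbb F_p$ and $k'(t)$ for $t\ne0$ are all distinct.

First suppose that two of them, with parameters $s\ne t$, coincide. Put $f(x)=[sx]-[tx]$, using $[\,\cdot\,]'$ in place of $[\,\cdot\,]$ in each term that corresponds to a vector $k'$. Then $f$ is odd and satisfies (2). It is injective, because $2f(x)$ is an integer representing $2(s-t)x$. This contradicts (A).

The remaining possibility is that $k'(t)=k(t)$ for some $t\ne0$. By (3), the integers $[ta_i]$, $[tb_i]$, $[tc_i]$ then have the same sign, for each $i$. So $2[ta_i]$ and $[tb_i]+[tc_i]$ both lie in $(0,p)$ or both lie in $(-p,0)$. They are congruent modulo $p$, and therefore equal. Thus $k(t)=0=k(0)$, contradicting (B).

This proves the claim. Hence $2p-1\le3^m$, that is,

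$$p\le\frac{3^m+1}{2}.$$

If $0\notin A$, only Case 2 can occur. Since $(3^m+1)/2\le2\cdot3^{m-1}+1$, both bounds of Theorem 2 follow.

### The bounds are attained

Let $p$ be an odd prime equal to $(3^m+1)/2$ or $2\cdot3^{m-1}+1$, and let

$$S=\{\pm1,\pm3,\dots,\pm3^{m-1}\}\subseteq\mathbb F_p.$$

The listed integers are odd and lie in $(-p,p)$, so they represent $2m$ distinct nonzero residues. Take $A=S$ in the first case and $A=S\cup\{0\}$ in the second.

A difference $x-y$ has the second representation $(-y)-(-x)$ unless $y=-x$. Also $0-0=1-1$. By symmetry, it remains to find a second representation of $3^j-(-3^j)$ for $0\le j\le m-1$. For $j<m-1$, use $3^{j+1}-3^j$. For $j=m-1$, use the following identity in $\mathbb F_p$:

$$2\cdot3^{m-1}=\begin{cases}(-1)-3^{m-1}&\text{if }p=(3^m+1)/2,\\ (-1)-0&\text{if }p=2\cdot3^{m-1}+1.\end{cases}$$

In each instance the subtracted element differs from $-3^j$, so the representation is new. Hence $A$ has no unique difference. ∎

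For example, the general bound is attained for $p=7,19,163,487,1459$, and the bound for $0\notin A$ is attained for $p=5,41$.
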